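\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{asswlog}[thm]{Assumption without loss of generality}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sK}{\mathscr K}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
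\newcommand{\sW}{\mathscr W}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\tF}{\widetilde F}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title{Purity and extension theorems for reciprocity sheaves on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Zariski--Nagata purity holds for every reciprocity sheaf on a
complex variety with rational singularities. More precisely, we show that on a
normal variety, differential forms of top degree are the only obstruction to
purity. If the variety is klt, we find an integer $N$ such that $N$ times any
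section of any reciprocity sheaf extends from the smooth locus to a resolution.

As consequences, sections with rational coefficients pull back along arbitrary
morphisms of klt spaces, and the Levine--Weibel Chow group of a projective klt
space equals the Chow group of zero-cycles of a resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction and statement of main results}

Many objects on smooth varieties can be pulled back, admit traces under finite
maps, and have poles of finite order. The \emph{reciprocity sheaves} of Kahn,
Saito and Yamazaki \cite{KSY22} formalise these properties. Examples include
differential forms, commutative algebraic groups, rank-one connections, Milnor
$K$-theory, unramified cohomology and Chow groups of zero-cycles with modulus.

Let $F$ be a reciprocity sheaf and $X$ a normal complex variety. A rational
section $a\in F(\bC(X))$ has a \emph{conductor} $c_P(a)\in\mathbb N$ along every
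prime divisor $P$ over $X$. The conductor is zero if $a$ is regular along $P$,
one if $a$ is tamely ramified, as in the case of a logarithmic pole, and larger
if $a$ is wildly ramified. There are two ways to say that the ramification of
$a$ is bounded by an effective Cartier divisor $D$ on $X$.

\begin{description}
\item[Bounds in codimension one] One may look only at divisors on $X$ and set
\[
F_{\gen}(X,D):=\{a\in F(\bC(X)) : c_Q(a)\le \ord_Q D
\text{ for all prime divisors } Q\subset X\}.
\]
This condition is easy to check and ignores the singular locus. For $D=0$, it
describes the group $F(X_{\reg})$.

\item[Modulus conditions] If $X\setminus D$ is smooth, one may ask that $a$
satisfy Weil reciprocity with modulus $D$ on all curves, including those that
pass through singular points. This defines a subgroup
$\tF(X,D)\subseteq F_{\gen}(X,D)$. It has good functorial properties, but is
hard to compute.
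\end{description}

Equality of the two groups is known as \emph{Zariski--Nagata purity}.

\subsubsection*{Known results}

R\"ulling and Saito proved purity in the smooth case and found an obstruction in
the singular case.

\begin{thm}[{Purity, \cite[Thm.~1.6 and Sect.~7]{RS23b}}]\label{thm:RS}
If $X$ is smooth and $\supp D$ is snc, then $\tF(X,D)=F_{\gen}(X,D)$ for all
$F$. A normal Cohen--Macaulay variety $X$ has rational singularities if and only
if, locally on $X$, this equality holds for $F=\Omega^{\dim X}$ and some $D$
whose support contains $X_{\sing}$. \qed
\end{thm}

For differential forms, the case $D=0$ is also well understood.

\begin{thm}[{Extension of forms, \cite{GKKP11,KeS21}}]\label{thm:forms}
If $X$ is klt, or more generally if $X$ has rational singularities, then every
differential form on $X_{\reg}$ extends to every resolution of $X$. \qed
\end{thm}

The proofs of Theorem~\ref{thm:forms} use coherent duality and Hodge theory,
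neither of which is available for a general reciprocity sheaf. The two theorems
thus leave the following problem, which to our knowledge has been open.

\begin{problem}
On which singular varieties does Zariski--Nagata purity hold for all reciprocity
sheaves? Does the extension theorem on klt spaces hold for all reciprocity
sheaves?
\end{problem}

\subsubsection*{Main results}

We answer both questions. The first result is formulated in the following
setting.

\begin{setting}\label{set:main}
Let $X$ be a normal variety of dimension $d$ and $D$ an effective Cartier
divisor, possibly zero. Let $\pi:Y\to X$ be a projective resolution that is
isomorphic over $U:=X_{\reg}\setminus D$, such that $G:=Y\setminus\pi^{-1}(U)$
is an snc divisor. Let $E$ be the sum of those components of $G$ that are not
contained in $\supp\pi^*D$.
\end{setting}

If $X\setminus D$ is smooth, then $E=0$. If $D=0$, then $E$ is the reduced
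exceptional divisor.

\begin{thm}[Top forms control wild ramification]\label{thm:wild}
In Setting~\ref{set:main}, the following are equivalent.
\begin{enumerate}
\item The sheaf $\pi_*\omega_Y(E)$ is reflexive.
\item For every reciprocity sheaf $F$ we have
$F_{\gen}(X,D)=\tF(Y,\pi^*D+E)$, and likewise over every open subset of $X$.
\end{enumerate}
\end{thm}

Condition (1) holds if $X$ has rational singularities, since then
$\pi_*\omega_Y=\omega_X$. It also holds if $D=0$ and $X$ is Du Bois
\cite[Sect.~3]{KSS10}. As $\tF(X,D)=\tF(Y,\pi^*D)$ whenever $X\setminus D$ is
smooth, we obtain the answer to the first question.

\begin{cor}[Zariski--Nagata purity on singular spaces]\label{cor:ZN}
In Setting~\ref{set:main}, assume that $X\setminus D$ is smooth. Then purity
holds for all reciprocity sheaves on all open subsets of $X$ if and only if
$\pi_*\omega_Y=\omega_X$. In particular, it holds if $X$ has rational
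singularities. \qed
\end{cor}

We call $X$ a \emph{klt space} if there is an effective $\bQ$-divisor $\Delta$
such that $(X,\Delta)$ is klt. On these spaces, the tame ramification along $E$
disappears as well, up to bounded torsion.

\begin{thm}[Extension theorem]\label{thm:klt}
Let $X$ be a klt space. There is an integer $N>0$ such that
\[
N\cdot F(X_{\reg})\subseteq F(Y)
\]
for every reciprocity sheaf $F$ and every resolution $Y\to X$.
\end{thm}

\begin{thm}[Pull-back]\label{thm:pullback}
Let $F$ be a reciprocity sheaf of $\bQ$-vector spaces. There is a unique way to
assign to every morphism $f:Z\to X$ of klt spaces a linear map
\[
f^*:F(X_{\reg})\to F(Z_{\reg})
\]
such that the composition law holds and such that $f^*$ is the usual pull-back
whenever $f(Z)\not\subseteq X_{\sing}$.
\end{thm}

For differential forms, Theorem~\ref{thm:pullback} is due to Kebekus
\cite{Keb13}, and the case $D=0$ of Theorem~\ref{thm:wild} to Kebekus and
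Schnell \cite{KeS21}.

\subsubsection*{Discussion of the main results}

The number $N$ of Theorem~\ref{thm:klt} does not depend on $F$, so the theorem
also says something about torsion sheaves. Applied to Milnor $K$-theory and to
unramified cohomology, it reads as follows.

\begin{cor}[Residues on klt spaces]
Let $X$ be a klt space. If a class in $K^M_n(\bC(X))$ or in $H^n(\bC(X),\bZ/m)$
has trivial residue along every prime divisor on $X$, then its residue along
every prime divisor over $X$ is killed by $N$. Here $N$ is independent of $n$
and $m$. \qed
\end{cor}

Recall that the Levine--Weibel Chow group $\CH_0^{LW}(X)$ of a normal projective
variety is the group of zero-cycles on $X_{\reg}$, modulo divisors of rational
functions on complete curves contained in $X_{\reg}$.

\begin{cor}[Zero-cycles]\label{cor:cycles}
In Setting~\ref{set:main}, assume that $X$ is projective and $D=0$.
\begin{enumerate}
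\item If $X$ is Du Bois, then $\CH_0^{LW}(X)$ is isomorphic to the Chow group
with reduced modulus, $\CH_0(Y|E)$.
\item If $X$ is a klt space, then $\CH_0^{LW}(X)\cong\CH_0(Y)$.
\end{enumerate}
\end{cor}

For surfaces, (2) is a theorem of Krishna and Srinivas \cite{KrS02}, valid for
all rational singularities. The closest work in higher dimensions is that of
Burke, Popa and Shen \cite[Sect.~27]{BPS26}. They compare $\CH_0^{LW}(X)$ with
motivic cohomology, which is closely related to (1). For rational singularities,
they tie the comparison with $\CH_0(Y)$ to a conjecture on cdh-motivic
cohomology, with unconditional results in low dimension.

\subsection{Optimality of the results}

Theorem~\ref{thm:wild} is an equivalence. The following examples concern
Theorem~\ref{thm:klt}.

\begin{example}[The factor $N$ is necessary]
Let $X=\bC^2/\mu_n$, where $\mu_n$ acts by scalars. The cover
$\bC^2\setminus\{0\}\to X_{\reg}$ defines a class in $H^1(\bC(X),\bZ/n)$ whose
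residue along the exceptional curve of the minimal resolution has order $n$.
Hence $n$ divides $N$.
\end{example}

\begin{example}[Log canonical spaces]
On the cone over a smooth plane cubic, a generator of $\omega_X$ has a simple
pole along the exceptional curve. No non-zero multiple extends.
\end{example}

\begin{example}[Rational singularities and Bloch's conjecture]
We do not know whether Theorem~\ref{thm:klt} holds for all rational
singularities. It would imply an open case of the generalised Bloch conjecture.

Let $S$ be a projective manifold with $H^i(S,\sO_S)=0$ for $i>0$, and let $H$ be
a sufficiently ample smooth divisor. The affine cone $X$ over $(S,H)$ has
rational singularities. It is resolved by a line bundle $p:Y\to S$ with zero
section $E$, and there is a function $t$ on $Y$ with divisor $E+p^*H$. In the
notation of Section~\ref{sec:RSC}, let $B$ be the sheaf cokernel of
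$h_0(H,0)\to h_0(S,0)$, with tautological section $\beta\in B(S)$. Let $F$ be
the tensor product of homotopy invariant sheaves $B\otimes\bG_m$, so that
$\gamma F=B$ by cancellation \cite{Voe10}. The section $(p^*\beta)(t)$ has
residue zero along $p^*H$ and therefore lies in $F(X_{\reg})$. Its residue along
$E$ is $\beta$. If a non-zero multiple extends to $Y$, then
$B(\bC)=\CH_0(S\setminus H)$ is torsion. In other words, $\CH_0(S)_\bQ$ is
supported on a divisor.
\end{example}

\subsection{Idea of proof and outline}

Part~\ref{part:wild} treats wild ramification. By work of R\"ulling and Saito,
conductors are detected by the top cohomology of relative Milnor $K$-sheaves. In
characteristic zero, an exponential map compares these sheaves with logarithmic
forms. Serre duality then reduces Theorem~\ref{thm:wild} to the statement that
there are no \emph{polar parts} of forms along the exceptional set. This is
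stronger than the extension of forms, because a polar part need not come from a
form. We prove it by a variant of the method of van Straten and Steenbrink
\cite{vSS85}.

Part~\ref{part:tame} treats tame ramification. As in \cite{GKKP11}, we run the
minimal model program on a resolution and study the residue along each
contracted divisor $P$. The program has also been applied to cycle-theoretic
questions in \cite{Tia20,BPS26}. The residue is a section of a second
reciprocity sheaf on the smooth locus of the klt space $P$. Since we treat all
reciprocity sheaves at once, induction extends a multiple of it to a resolution
of $P$. The general fibre of the contraction is rationally connected, so a
further multiple comes from the base. Finally, the residue is torsion because
$P$ has negative degree on curves in the fibres.

\subsection{Notation and global conventions}

Varieties are irreducible and quasi-projective over $\bC$. A \emph{function
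field} is a finitely generated extension of $\bC$. Presheaves on smooth
varieties are extended by direct limits to function fields, to smooth schemes
over them, and to henselian local rings. For singularities of pairs, we follow
\cite{KM98}.

\part{Wild ramification}\label{part:wild}

\section{Reciprocity sheaves and their conductors}\label{sec:RSC}

\subsection{Definitions}

We refer to \cite{KSY22} and \cite[Sects.~1--2]{RS23b} for details. Let $D$ be
an effective Cartier divisor on a variety $X$, with $U=X\setminus D$ smooth. If
$X$ is proper, the presheaf with transfers $\bZ_{\rm tr}(U)$ has a quotient
$h_0(X,D)$ whose value on a function field $K$ is the Chow group with modulus
$\CH_0(X_K|D_K)$. This is the group $Z_0(U_K)$ of zero-cycles, modulo divisors of
functions on normalised curves that are congruent to $1$ modulo $D$.

Let $F$ be a Nisnevich sheaf with transfers. A section $a\in F(U)$ is a morphism
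$\bZ_{\rm tr}(U)\to F$ and thus gives evaluation maps
\[
\mathrm{ev}_a:Z_0(U_K)\to F(K).
\]
The section lies in $\tF(X,D)$ if this morphism factors via
$h_0(\overline X,\overline D)$ for some compactification with
$\overline D|_X=D$ and $\overline X\setminus\overline D=U$. The group $\tF(X,D)$
is unchanged by proper modifications of $X$ that are isomorphic over $U$. One
calls $F$ a \emph{reciprocity sheaf} if every section lies in $\tF(X,D)$ for
some proper pair $(X,D)$.

The conductor $c_P(a)$ is the least $m$ such that $a$ belongs to
$\tF(\Spec\sO_P^h,mP)$, where $\sO_P^h$ is the henselised local ring at the
generic point of $P$. The sections with $c_P\le m$ form a subgroup, and
conductors do not increase under \'etale pull-back. For forms of top degree, the
conductor is the pole order \cite[Sect.~6]{RS23a}.

\subsection{Results used in the proofs}

Throughout, $F$ is a reciprocity sheaf.

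\begin{fact}[{Injectivity and purity, \cite{Sai20,KSY22}}]\label{fact:purity}
Let $U$ be a smooth variety. The map $F(U)\to F(\bC(U))$ is injective, with
image $F_{\gen}(U,0)$. Moreover,
\[
\tF(\bP^1\times U,\infty\times U)=F(\bP^1\times U)=F(U).
\]
The Nisnevich sheafification of any $h_0(X,D)$ is a reciprocity sheaf. \qed
\end{fact}

Let $Y$ be smooth of dimension $d$, let $M$ be an effective divisor with snc
support, and let $K$ be a function field. On the Nisnevich site of $Y_K$, let
$\sK_d$ be the Milnor $K$-sheaf. Let $\sV_M\subseteq\sK_d$ be the subsheaf
generated by symbols of units whose first entry is congruent to $1$ modulo $M$.
There is a natural surjective cycle class map
$Z_0((Y\setminus M)_K)\to H^d(Y_K,\sV_M)$, see \cite{KaS86}.

\begin{fact}[{Conductors and class groups, \cite[Thm.~1.6]{RS23b}}]\label{fact:RS}
If $Y$ is projective, the following are equivalent for $a\in F(Y\setminus M)$.
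\begin{enumerate}
\item $a\in\tF(Y,M)$.
\item $a\in F_{\gen}(Y,M)$.
\item For every function field $K$, the map $\mathrm{ev}_a$ factors via
$H^d(Y_K,\sV_M)$. \qed
\end{enumerate}
\end{fact}

By passing to an snc compactification and giving the boundary a large
multiplicity, one sees that (1) and (2) are also equivalent for quasi-projective
$Y$.

The sheaf $\gamma F:=\underline{\mathrm{Hom}}(\bG_m,F)$, formed in presheaves
with transfers, is again a reciprocity sheaf \cite[2.3]{RS23b}. A section
$\beta\in\gamma F(T)$ and a unit $u$ on a smooth variety $S$ with a morphism to
$T$ give a section $\beta(u)\in F(S)$. This pairing is biadditive and commutes
with pull-back. For a finite flat surjection $\psi$ of smooth varieties over
$T$, compatibility with transfers gives
\begin{equation}\label{eq:norm}
\psi_*\beta(u)=\beta(\Nm_\psi u).
\end{equation}

\begin{fact}[{Residues, \cite[Sect.~7]{BRS22}, see also \cite[Sect.~7]{Sai20}}]\label{fact:res}
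Let $P$ be a smooth divisor in a smooth variety $Y$. There is an exact sequence
\[
0\to F(Y)\to\tF(Y,P)\xrightarrow{\ \res_P\ }\gamma F(P),
\]
compatible with \'etale pull-back. If $t$ is an equation for $P$ and
$\beta\in\gamma F(Y)$, then $\beta(t)\in\tF(Y,P)$ and
$\res_P\beta(t)=\beta|_P$. \qed
\end{fact}

The sequence is the Gysin sequence in codimension one. The formula says, after a
choice of sign, that restriction followed by the Gysin map is the cup product
with the class of $P$.

\begin{lem}[Sections are constant on rational chains]\label{lem:chains}
Let $Y$ be a smooth variety and $L$ a function field. Assume that two points
$y_1,y_2\in Y(L)$ are joined by a chain of complete rational curves in
$Y_{\overline L}$. Then there is a finite extension $L'/L$ such that
$s(y_1)=s(y_2)$ in $F(L')$, for all $F$ and all $s\in F(Y)$.
\end{lem}
\begin{proof}
Choose $L'$ so that the chain is given by morphisms $\bP^1_{L'}\to Y$ with
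$L'$-rational marked points. Then use that $F(\bP^1_{L'})=F(L')$.
\end{proof}

We will also use that the kernel of $F(L)\to F(L')$ is killed by $[L':L]$, which
follows from the existence of transfers.

\section{Polar parts of differential forms}

To allow for induction on the dimension, we relax Setting~\ref{set:main}.

\begin{setting}\label{set:forms}
Let $\pi:Y\to X$ be a projective birational morphism, where $Y$ is smooth of
dimension $d\ge1$. Let $D$ be an effective Cartier divisor on $X$ and
$S\supseteq\supp D$ a closed set. Assume that $\pi$ is isomorphic over
$X\setminus S$ and that the reduced preimage $G:=\pi^{-1}(S)$ is an snc divisor.
Let $E$ be the sum of the components of $G$ not contained in $\supp\pi^*D$, and
set $M:=\pi^*D+E$.
\end{setting}

Note that $\supp M=G$. If $d\ge2$, if $H\subset X$ is a general hyperplane
section and $H':=\pi^{-1}(H)$, then $G+H'$ is snc. The morphism $H'\to H$,
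together with the restrictions of all the data, is again as in
Setting~\ref{set:forms}.

\subsection{A vanishing theorem}

For $D=0$, the next lemma is Steenbrink's vanishing theorem \cite{Ste85}. The
usual proof carries over.

\begin{lem}[Vanishing of higher direct images]\label{lem:vanishing}
In Setting~\ref{set:forms}, write $\sA^q:=\Omega^q_Y(\log G)(-E)$. Then
$R^i\pi_*\sA^q=0$ for $i+q>d$.
\end{lem}
\begin{proof}
Choose a projective compactification of $X$ on which the union of $\supp D$ and
the boundary is the support of an effective Cartier divisor. Adding the boundary
to $S$ and extending $\pi$, we may assume that $X$ is projective. By Serre
vanishing and the Leray spectral sequence, it suffices to show for every very
ample line bundle $L$ on $X$ that
\[
H^i(Y,\sA^q\otimes\pi^*L)=0\quad\text{for } i+q>d.
\]
This is clear for $d=1$. For $d\ge2$, choose a general $H\in|L|$ and consider
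\[
0\to\Omega^q_Y(\log(G+H'))(-E)\to\sA^q\otimes\pi^*L\to
\sA^q_{H'}\otimes\pi^*L\to0.
\]
By induction, the sheaf on the right has no cohomology in the given range.

Set $X^\circ:=X\setminus(D\cup H)$ and $Y^\circ:=\pi^{-1}(X^\circ)$. The sheaves
on the left form a complex whose hypercohomology is
\[
H^m(Y^\circ,E\cap Y^\circ;\bC)=H^m(X^\circ,S\cap X^\circ;\bC).
\]
This group vanishes for $m>d$ by Artin's theorem, since $X^\circ$ is affine. The
Hodge-to-de Rham spectral sequence of the complex degenerates at $E_1$
\cite[Thm.~3.2]{EV92}, so the sheaf on the left has no cohomology in the given
range either.
\end{proof}

\subsection{Vanishing of polar parts}

Given an effective divisor $M$ with snc support $G$ on a smooth variety $Y$, and
an effective divisor $Z$ supported in $G$, we write
\begin{equation}\label{eq:polar}
\sB^p:=\Omega^p_Y(\log G)(M-G)\quad\text{and}\quad\sP^p:=\sB^p(Z)/\sB^p.
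\end{equation}
The $\sP^p$ are locally free sheaves on the scheme $Z$. The exterior derivative
turns $\sB^\bullet$ and $\sP^\bullet$ into complexes.

\begin{prop}[Reduction to top degree]\label{prop:polar}
In Setting~\ref{set:forms}, let $Z$ be an effective divisor supported in $G$. If
$\pi_*\sP^d=0$, then $\pi_*\sP^p=0$ for all $p$.
\end{prop}
\begin{proof}
We may assume that $X$ is affine, and we argue by induction on $d$.

\emph{Step 1: the sheaves $\pi_*\sP^p$ have finite support.} This is clear for
$d=1$. Otherwise, let $H=\{h=0\}$ be a general hyperplane section. The conormal
bundle of $H'$ is trivial, so there are exact sequences
\begin{gather}
0\to\sP^p\xrightarrow{\ h\ }\sP^p\to\sP^p|_{H'}\to0,\label{eq:cut1}\\
0\to\sP^{p-1}_{H'}\to\sP^p|_{H'}\to\sP^p_{H'}\to0.\label{eq:cut2}
\end{gather}
Being general, $h$ is not a zero-divisor on $R^1\pi_*\sP^d$. The two sequences
for $p=d$ therefore show that $\pi_*\sP^{d-1}_{H'}=0$. By induction and
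\eqref{eq:cut2}, we obtain $\pi_*(\sP^p|_{H'})=0$ for all $p$. By
\eqref{eq:cut1}, multiplication with $h$ is then surjective on the coherent
sheaf $\pi_*\sP^p$. Its support is thus disjoint from the general hyperplane
$H$, and hence finite.

\emph{Step 2: cohomology with support in a fibre.} It remains to show that
$H^0_\Phi(Y,\sP^p)=0$, where $x\in S$ is a closed point and $\Phi:=\pi^{-1}(x)$.
Observe that
\[
(\sB^p)^*\otimes\omega_Y\cong\Omega^{d-p}_Y(\log G)(-M)
=\sA^{d-p}\otimes\pi^*\sO_X(-D).
\]
By formal duality \cite[Appendix]{GKK10}, the dual of $H^j_\Phi(Y,\sB^p)$ is
isomorphic to the completed stalk of $R^{d-j}\pi_*\sA^{d-p}$ at $x$. By
Lemma~\ref{lem:vanishing}, this is zero for $j+p<d$.

Consider the complex $\sP^\bullet_\infty:=\Omega^\bullet_Y(*G)/\sB^\bullet$,
which contains $\sP^\bullet$. Since $\Phi\subseteq G$, the sheaves
$\Omega^p_Y(*G)$ have no cohomology with support in $\Phi$. It follows that
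\begin{equation}\label{eq:local}
H^i_\Phi(Y,\sP^p_\infty)=H^{i+1}_\Phi(Y,\sB^p)=0\quad\text{for } i+p\le d-2.
\end{equation}
This settles all degrees $p\le d-2$.

\emph{Step 3: degree $d-1$.} The complex $\sP^\bullet_\infty$ is exact. Indeed,
it has an exhaustive increasing filtration with quotients of the form
\[
\Omega^\bullet_Y(\log G)(A)\big/\Omega^\bullet_Y(\log G)(A-P),
\]
where $P$ is a component of $G$ and $A$ is a divisor supported in $G$ with
$\ord_PA\ge1$. Choose local coordinates adapted to $G$, with $P=\{t=0\}$. The
Lie derivative along $t\partial_t$ acts on the quotient as multiplication by
$-\ord_PA$, and it is homotopic to zero by Cartan's formula.

Let $\sZ^p\subseteq\sP^p_\infty$ be the subsheaf of closed sections. Then
$\sZ^0=0$, and there are exact sequences
$0\to\sZ^p\to\sP^p_\infty\to\sZ^{p+1}\to0$. Induction on $p$ and
\eqref{eq:local} give
\[
H^i_\Phi(Y,\sZ^p)=0\quad\text{for } i+p\le d-1.
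\]
If $s\in H^0_\Phi(Y,\sP^{d-1})$, then its derivative is a section of $\sP^d$,
which vanishes by assumption. Hence $s\in H^0_\Phi(Y,\sZ^{d-1})=0$.
\end{proof}

\begin{lem}[Top degree]\label{lem:top}
In Setting~\ref{set:main}, assume that $\pi_*\omega_Y(E)$ is reflexive. Let
$M=\pi^*D+E$, and let $Z$ be effective and $\pi$-exceptional. Then
$\pi_*\sP^d=0$.
\end{lem}
\begin{proof}
Since $\sB^d=\omega_Y(M)$, there is an exact sequence
\[
\pi_*\omega_Y(M)\to\pi_*\omega_Y(M+Z)\to\pi_*\sP^d\to
R^1\pi_*\omega_Y(M)\to R^1\pi_*\omega_Y(M+Z).
\]
The first map goes from a reflexive sheaf to a torsion-free sheaf and is
isomorphic in codimension one. It is therefore isomorphic.

For the last map, we use the injectivity theorem of Ambro and Fujino,
\cite{Amb14} and \cite[Thm.~6.1]{Fuj17}. It asserts that
$R^i\pi_*\sO_Y(L)\to R^i\pi_*\sO_Y(L+Z)$ is injective if
$L\sim_{\bQ,\pi}K_Y+\Gamma$ for a boundary $\Gamma$ whose support is snc and
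contains $\supp Z$. Apply this to $L=K_Y+M$ and $\Gamma=E+\varepsilon\pi^*D$,
for small rational $\varepsilon>0$.
\end{proof}

\section{From differential forms to reciprocity sheaves}

\begin{prop}[Comparison]\label{prop:comparison}
Let $Y$ be a smooth variety of dimension $d\ge1$, let $M$ be an effective
divisor with snc support $G$, and let $Z$ be an effective divisor supported in
$G$. Assume that none of the sheaves $\sP^p$ of \eqref{eq:polar} has a non-zero
global section. Then $\tF(Y,M+Z)=\tF(Y,M)$ for every reciprocity sheaf $F$.
\end{prop}

The proof relates relative Milnor $K$-sheaves to logarithmic forms. A relation
of this kind is known on graded pieces \cite{RS18}. Here we need to treat the
whole thickening $Z$ at once.

\subsection{The exponential map}

Let $K$ be a function field and $R$ the henselisation of a smooth $K$-scheme at
a point of codimension one, with uniformiser $t$ and fraction field $L$. Write
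$\Omega^1_R(\log):=\Omega^1_{R/\bZ}+R\cdot\dlog t$, a free $R$-module, and let
$\Omega^q_R(\log)$ be its exterior powers. For $m\ge1$, let
$U^m_d\subseteq K^M_d(L)$ be the subgroup generated by the symbols
$\{w,b_1,\dots,b_{d-1}\}$ with $w\in1+t^mR$ and $b_i\in L^\times$. The proof of
the second statement below adapts an argument of Kurihara \cite{Kur98}.

\begin{lem}[Exponential map]\label{lem:exp}
Let $1\le m<m'$.
\begin{enumerate}
\item The group $U^m_d$ is generated by the symbols with all $b_i\in R^\times$.
\item There is a homomorphism
\begin{align*}
t^m\Omega^{d-1}_R(\log)\big/t^{m'}\Omega^{d-1}_R(\log)&\to U^m_d/U^{m'}_d,\\
x\dlog b_1\wedge\dots\wedge\dlog b_{d-1}&\mapsto\{\exp(x),b_1,\dots,b_{d-1}\},
\end{align*}
where $x\in t^mR$, $b_i\in L^\times$, and $\exp(x)$ is computed modulo $t^{m'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\{t,t\}=\{t,-1\}$, it suffices for (1) to treat the symbols $\{w,t\}$.
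The group $1+t^mR$ is $m$-divisible by Hensel's lemma, and it is generated by
the elements $1-t^mu$ with $u\in R^\times$. The claim thus follows from the
Steinberg relation $m\{1-t^mu,t\}=-\{1-t^mu,u\}$.

For (2), write $[b]:=b\otimes b\in R\otimes_\bZ L^\times$ for $0\ne b\in R$, and
$[0]:=0$. The Leibniz rule $[bc]=b[c]+c[b]$ holds automatically. By its
universal property, $\Omega^1_R(\log)$ is therefore the quotient of
$R\otimes L^\times$ by the $R$-submodule generated by the elements
$[b+c]-[b]-[c]$. Symbols are multilinear and antisymmetric, and $2$ is
invertible in $R$. It therefore suffices to show, for fixed $0\ne x\in t^mR$,
that
\[
R\to U^m_2/U^{m'}_2,\qquad b\mapsto\{\exp(xb),b\},\quad 0\mapsto0,
\]
is additive.

Set $\nu:=(m'!)^2$, and recall the identity
$\exp(y)=\prod_{n\ge1}(1-y^n)^{-\mu(n)/n}$, where $\mu$ is the M\"obius
function. For $0\ne y\in t^mR$, it gives modulo $U^{m'}_2$ that
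\[
\{\exp(\nu y),y\}=-\sum_{n<m'}\mu(n)\frac{\nu}{n^2}\{1-y^n,y^n\}=0.
\]
With $y=xb/\nu$, we obtain $\{\exp(xb),b\}=-\{\exp(xb),x/\nu\}$. The right-hand
side is additive in $b$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison}}

Let $a\in\tF(Y,M+Z)$.

\subsubsection{Simplification}

Choose a smooth projective compactification of $Y$ on which the boundary and the
closure of $G$ form an snc divisor. Extend $M$ by giving each boundary component
$P$ a positive multiplicity that is at least $c_P(a)$, and replace $Z$ by its
closure. The new sheaves $\sP^p$ are locally free on a Cohen--Macaulay scheme in
which the old $Z$ is dense, so they still have no sections. We may thus assume
that $Y$ is projective.

By Fact~\ref{fact:RS}, it is now enough to show that
\begin{equation}\label{eq:classgroups}
H^d(Y_K,\sV_{M+Z})\to H^d(Y_K,\sV_M)
\end{equation}
is isomorphic for every function field $K$. We will repeatedly use that a
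Nisnevich sheaf whose restriction to every point of dimension greater than $e$
is zero has no cohomology in degrees greater than $e$ \cite[Sect.~1.2]{KaS86}.

\subsubsection{Passage to logarithmic symbols}

Let $j$ be the inclusion of $Y_K\setminus G_K$. Let $\sW_M\subseteq j_*\sK_d$ be
the subsheaf generated by the symbols $\{w,b_1,\dots,b_{d-1}\}$, where $w$ is a
unit congruent to $1$ modulo $M$ and the $b_i$ are units away from $G$. It
contains $\sV_M$, because $\sK_d\to j_*\sK_d$ is injective \cite{Ker09}. By
Lemma~\ref{lem:exp}(1), the two sheaves agree in codimension one. They have
therefore the same $H^d$. The same holds for $M+Z$.

The sheaf $\sW:=\sW_M/\sW_{M+Z}$ is supported on $Z_K$, so $H^d(Y_K,\sW)=0$. It
remains to show that $H^{d-1}(Y_K,\sW)=0$. Let $\sQ$ be the image of
\[
\sW\to\bigoplus_\eta i_{\eta*}i_\eta^*\sW,
\]
where $\eta$ runs through the generic points of $Z_K$. The kernel of
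$\sW\to\sQ$ vanishes at all points of dimension at least $d-1$. Hence
$H^{d-1}(Y_K,\sW)=H^{d-1}(Y_K,\sQ)$.

\subsubsection{End of proof}

Consider the quasi-coherent sheaf
\[
\sC:=\Omega^{d-1}_{Y_K/\bZ}(\log G)(-M)\otimes\sO_{Z_K}.
\]
Applied at the points over each $\eta$, Lemma~\ref{lem:exp}(2) gives a morphism
$\sC\to\bigoplus_\eta i_{\eta*}i_\eta^*\sW$. Its image is $\sQ$. Indeed, $\sC$
is locally generated as a sheaf of groups by the forms
$x\dlog b_1\wedge\dots\wedge\dlog b_{d-1}$, with $x\in\sO(-M)$ and $b_i$ units
away from $G$. A long enough truncation of the exponential series sends these
forms to symbols in $\sW_M$. A truncation of the logarithm series shows that all
generators of $\sQ$ are reached. As $\dim Z_K=d-1$, we obtain a surjection
\[
H^{d-1}(Z_K,\sC)\to H^{d-1}(Y_K,\sQ).
\]

The sheaf $\sC$ has a finite filtration with quotients
\[
\Omega^{d-1-q}_{K/\bZ}\otimes_K\bigl(\Omega^q_Y(\log G)(-M)|_Z\bigr)_K,
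\qquad 0\le q\le d-1.
\]
The dualising sheaf of $Z$ is $\omega_Y(Z)|_Z$, so Serre duality gives
\[
H^{d-1}\bigl(Z,\Omega^q_Y(\log G)(-M)|_Z\bigr)^*\cong H^0(Z,\sP^{d-q})=0.
\]
Consequently $H^{d-1}(Z_K,\sC)=0$, and \eqref{eq:classgroups} is isomorphic.
\qed

\subsection{Proof of Theorem~\ref{thm:wild}}

Assume (1) and write $M=\pi^*D+E$. As $E$ is exceptional, the inclusion
$\tF(Y,M)\subseteq F_{\gen}(X,D)$ is clear. Conversely, let
$a\in F_{\gen}(X,D)$. There is an effective exceptional divisor $Z$, necessarily
supported in $G$, such that
\[
a\in F_{\gen}(Y,M+Z)=\tF(Y,M+Z).
\]
By Lemma~\ref{lem:top} and Proposition~\ref{prop:polar}, we have $\pi_*\sP^p=0$
for all $p$. Proposition~\ref{prop:comparison} then shows that $a\in\tF(Y,M)$.
The same argument applies over every open subset of $X$.

For the converse, apply (2) to $F=\Omega^d$. It gives
$\omega_X(D)=\pi_*\omega_Y(E)\otimes\sO_X(D)$, which implies (1). \qed

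\begin{cor}[Tameness]\label{cor:tame}
If $X$ has rational singularities and $a\in F(X_{\reg})$, then $c_P(a)\le1$ for
every prime divisor $P$ over $X$.
\end{cor}
\begin{proof}
If the centre of $P$ meets $X_{\reg}$, then $c_P(a)=0$. Otherwise, $P$ appears on
a resolution as in Setting~\ref{set:main} with $D=0$, by
\cite[Lem.~2.45]{KM98}, and Theorem~\ref{thm:wild} applies.
\end{proof}

\part{Tame ramification on klt spaces}\label{part:tame}

\section{Preparation for the proof of Theorem~\ref{thm:klt}}

The following proposition is the inductive step.

\begin{prop}[Divisorial contractions]\label{prop:contraction}
Assume that Theorem~\ref{thm:klt} holds in dimension $d-1$. Let
$\varphi:W\to W'$ be a projective birational morphism of normal $d$-dimensional
varieties whose exceptional set is a $\bQ$-Cartier prime divisor $P$. Assume
that there is an effective $\bQ$-divisor $\Theta$ such that $(W,P+\Theta)$ is
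plt, and such that $-P$ and $-(K_W+P+\Theta)$ are $\varphi$-ample.

Then there is an integer $N>0$ with the following property. If $F$ is any
reciprocity sheaf and $a\in F(W'_{\reg})$ satisfies $c_P(a)\le1$, then
$c_P(Na)=0$.
\end{prop}

The proof takes up this section. The integers $r$, $N_1$, $N_2$ and $\delta$
chosen below depend on the geometry only, and not on $F$ or $a$.

\subsection{Proof of Proposition~\ref{prop:contraction}: projection to the image of $P$}

Set $T:=\varphi(P)$. We use the projection technique of
\cite[Sect.~2.G]{GKKP11}. After shrinking $W'$ around the generic point of $T$,
there is a morphism $W'\to\bA^{\dim T}$ whose restriction to $T$ is \'etale. The
preimage of $T$ under the \'etale map $W'\times_{\bA^{\dim T}}T\to W'$ contains
the diagonal as a connected component. Remove the other components of this
preimage, and replace $W'$ by the connected component of the result that
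contains the diagonal. This base change preserves the hypotheses. It does not
change the henselisation of $W$ at the generic point of $P$, and hence does not
change conductors along $P$.

\begin{asswlog}
The variety $T$ is smooth, and $\varphi|_P$ extends to a morphism $q:W\to T$.
\end{asswlog}

By adjunction, $P$ is normal and carries a klt pair whose anti-log-canonical
divisor is ample over $T$, see \cite[Prop.~5.51]{KM98} and
\cite[Sect.~4.1]{Kol13}. The fibres of $\varphi$ are geometrically connected.
Writing $K:=\bC(T)$, the generic fibre $P_K$ of $P\to T$ is thus a normal,
geometrically integral log Fano variety of positive dimension. It is rationally
connected by \cite{Zha06,HM07}.

Fix $r>0$ such that $rP$ is Cartier.

\subsection{Proof of Proposition~\ref{prop:contraction}: restriction to $P$}

A rational section $b$ of $F$ on $W$ with $c_P(b)\le1$ has a residue
$\res_Pb\in\gamma F(\bC(P))$, which vanishes if and only if $c_P(b)=0$. In that
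case, $b$ has a restriction $b|_P\in F(\bC(P))$. Since $W$ may be singular along
divisors of $P$, these sections need not be regular on $P_{\reg}$.

\begin{lem}[Regularity in codimension one]\label{lem:codimone}
Let $W^\circ\subseteq W$ be open, with $P^\circ:=P\cap W^\circ$ not empty, and
let $b\in F(W^\circ_{\reg}\setminus P)$.
\begin{enumerate}
\item If $c_P(b)\le1$, then $r\cdot\res_Pb\in\gamma F(P^\circ_{\reg})$.
\item If $c_P(b)=0$, then $r\cdot b|_P\in F(P^\circ_{\reg})$.
\end{enumerate}
\end{lem}
\begin{proof}
By Fact~\ref{fact:purity}, we may work near a codimension-one point $\xi$ of
$P^\circ$, and we may assume that $rP^\circ$ is principal. Let
$\kappa:\widehat W\to W^\circ$ be the cyclic cover of degree $r$ defined by a
trivialisation of $\sO(rP^\circ)$. It is normal, possibly disconnected, and
\'etale in codimension one. The divisor $\widehat P:=\kappa^*P^\circ$ is reduced
and Cartier. The pulled-back pair is plt, so $\widehat P$ is normal
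\cite[Props.~5.20 and 5.51]{KM98}. Therefore $\widehat P$ is smooth at the
points over $\xi$. Since $\widehat P$ is Cartier, so is $\widehat W$. Shrinking
around $\xi$, we may assume that $\widehat W$, $\widehat P$ and $P^\circ$ are
smooth.

In case (1), we have
$\kappa^*b\in F_{\gen}(\widehat W,\widehat P)=\tF(\widehat W,\widehat P)$. Its
residue is a section of $\gamma F$ on $\widehat P$ that agrees generically with
the pull-back of $\res_Pb$. The transfer of this section along the finite flat
map $\widehat P\to P^\circ$ is $r\cdot\res_Pb$. In case (2), we have
$\kappa^*b\in F(\widehat W)$, and the same argument applies to its restriction
to $\widehat P$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contraction}: the residue comes from $T$}

Let $\widetilde P\to P$ be a projective resolution. By
Lemma~\ref{lem:codimone}(1), we have $r\cdot\res_Pa\in\gamma F(P_{\reg})$. Let
$N_1$ be the number given by Theorem~\ref{thm:klt} for the $(d-1)$-dimensional
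klt space $P$. Applying that theorem to the reciprocity sheaf $\gamma F$, we
obtain
\[
s:=N_1r\cdot\res_Pa\in\gamma F(\widetilde P).
\]

Choose a closed point $z$ of the generic fibre $\widetilde P_K$, say of degree
$n$, and write $L:=\bC(P)$. The generic point of $\widetilde P_K$ and the $n$
geometric points over $z$ define $\overline L$-points of the smooth, projective,
rationally connected variety $\widetilde P_K\times_K\overline L$. Any two of
them are joined by a chain of rational curves. Lemma~\ref{lem:chains} gives a
finite extension $L'/L$, independent of $F$ and $a$, such that
$n\cdot s=\Tr_{z/K}s(z)$ in $\gamma F(L')$. Set $N_2:=n\cdot[L':L]$ and
$a':=N_2N_1r\cdot a$. Then
\begin{equation}\label{eq:residue}
\res_Pa'=(q|_P)^*\beta\quad\text{for some }\beta\in\gamma F(K).
\end{equation}
The rest of the proof takes place over the generic point of $T$. We may
therefore replace $T$ by an open subset, and $W$ by its preimage under $q$, and
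assume that $\beta\in\gamma F(T)$.

\subsection{Proof of Proposition~\ref{prop:contraction}: end of proof}

Since $P_K$ is normal and projective, its smooth locus contains a smooth
projective curve $C$ over $K$. As $-P$ is $\varphi$-ample, we have
\[
\delta:=\deg\sO_W(rP)|_C<0.
\]
We will show that $r\delta\cdot\beta=0$.

Choose a finite morphism $\psi:C\to\bP^1_K$. A line bundle on the
quasi-projective variety $W$ is trivial near any finite set of points. We can
thus cover $\bP^1_K$ by open sets $V_i$ such that $\psi^{-1}(V_i)$ is contained
in an open set $W_i\subseteq W$ on which $rP$ has an equation $t_i$. Set
\[
b_i:=r\cdot a'-\beta(t_i)\in F\bigl((W_i)_{\reg}\setminus P\bigr).
\]
At the generic point of $P$, the function $t_i$ is a unit times the $r$-th power
of a uniformiser. Fact~\ref{fact:res} and \eqref{eq:residue} show that
$c_P(b_i)\le1$ and $\res_Pb_i=0$. Hence $c_P(b_i)=0$.

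By Lemma~\ref{lem:codimone}(2), the section $r\cdot b_i|_P$ is regular on
$P_{\reg}\cap W_i$. Restrict it to $\psi^{-1}(V_i)$, and let $e_i\in F(V_i)$ be
its transfer under $\psi$. We have $b_i-b_j=-\beta(t_i/t_j)$, where $t_i/t_j$ is
a unit. By injectivity and \eqref{eq:norm},
\[
e_i-e_j=-r\cdot\beta(g_{ij}),\quad\text{where }
g_{ij}:=\Nm_\psi\bigl((t_i/t_j)|_C\bigr).
\]
The $g_{ij}$ are transition functions for the norm of $\sO_W(rP)|_C$, which is a
line bundle of degree $\delta$ on $\bP^1_K$. Consequently $g_{ij}=f_i/f_j$ for
suitable local equations $f_i$ of the divisor $\delta\cdot\infty$.

The sections $e_i+r\cdot\beta(f_i)$ therefore glue to a section
$e\in F(\bA^1_K)$. By Fact~\ref{fact:res}, it has conductor at most one at
infinity, with residue $r\delta\cdot\beta$. On the other hand,
$\tF(\bP^1_K,\infty)=F(K)$ by Fact~\ref{fact:purity}, so $e$ is constant and its
residue is zero.

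It follows from \eqref{eq:residue} that $\res_P(r\delta\cdot a')=0$.
Proposition~\ref{prop:contraction} thus holds with $N=r^2|\delta|N_1N_2$. \qed

\section{Proof of Theorem~\ref{thm:klt}}

We argue by induction on $d=\dim X$. If $d\le1$, then $X$ is smooth and there is
nothing to prove. We will use two consequences of Fact~\ref{fact:purity}. First,
for a normal birational model $W$ of $X$, the subgroup
$F(W_{\reg})\subseteq F(\bC(X))$ depends only on the set of prime divisors on
$W$. Second, $F(Y)$ does not depend on the resolution $Y$, because the
birational map between two resolutions is defined in codimension one.

\subsection{Running the minimal model program}

Choose $\Delta$ such that $(X,\Delta)$ is klt, and let $\pi:Y\to X$ be a
projective log resolution of the pair. Let $\Delta_Y$ be the strict transform of
$\Delta$ and $E$ the reduced exceptional divisor. Then
\[
K_Y+\Delta_Y+E=\pi^*(K_X+\Delta)+A,
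\]
where $A$ is effective and $\supp A=E$. For small rational $\varepsilon>0$, the
pair $(Y,\Delta_Y+E-\varepsilon A)$ is klt, and its log canonical divisor is
$\bQ$-linearly equivalent to $(1-\varepsilon)A$ over $X$. By
\cite[Cor.~1.4.2]{BCHM10}, it has a terminating minimal model program over $X$,
\[
Y=W_0\dashrightarrow W_1\dashrightarrow\dots\dashrightarrow W_k.
\]
All $W_i$ are $\bQ$-factorial. We denote strict transforms on $W_i$ by the index
$i$. The effective exceptional divisor $A_k$ is nef over $X$, and therefore zero
by the negativity lemma. So $W_k\to X$ is small, and
$F((W_k)_{\reg})=F(X_{\reg})$.

Each step is also a step of the minimal model program for $(Y,\Delta_Y+E)$. The
pairs $(W_i,\Delta_i+E_i)$ are thus dlt \cite[Cor.~3.44]{KM98}.

\subsection{End of proof}

It suffices to find for every $i$ an integer $n_i>0$, independent of $F$, with
\[
n_i\cdot F((W_{i+1})_{\reg})\subseteq F((W_i)_{\reg}).
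\]
If the step is a flip, take $n_i=1$.

Otherwise, the step is a divisorial contraction $\varphi:W_i\to W_{i+1}$. Its
exceptional set is a prime divisor $P$, and $-P$ is $\varphi$-ample. Since $P$
is covered by $A_i$-negative curves, it is a component of $E_i$. Set
\[
\Theta:=\Delta_i+(1-\varepsilon')(E_i-P)
\]
for small rational $\varepsilon'>0$. The pair $(W_i,P+\Theta)$ is dlt with
$\lfloor P+\Theta\rfloor=P$, hence plt \cite[Cor.~2.39 and Prop.~5.51]{KM98}.
The divisor $-(K_{W_i}+P+\Theta)$ is $\varphi$-ample.

Every $a\in F((W_{i+1})_{\reg})$ lies in $F(X_{\reg})$. Since klt spaces have
rational singularities, Corollary~\ref{cor:tame} shows that $c_P(a)\le1$.
Proposition~\ref{prop:contraction} now provides the number $n_i$. This finishes
the proof of Theorem~\ref{thm:klt}. \qed

\begin{rem}[Version with modulus]
In Setting~\ref{set:main}, assume that $X$ is a klt space, and let $N$ be the
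number given by Theorem~\ref{thm:klt} for $X\setminus D$. Then
$N\cdot F_{\gen}(X,D)\subseteq\tF(Y,\pi^*D)$. Indeed, Theorem~\ref{thm:wild}
bounds the conductors along $\pi^*D$, and Theorem~\ref{thm:klt} those along $E$.
\end{rem}

\section{Proof of Theorem~\ref{thm:pullback}}

We use the technique of \cite{Keb13}: lift the morphism to a resolution after a
generically finite base change, and compare lifts using rational chain
connectedness of the fibres. Since $F$ is $\bQ$-linear, the maps $F(L)\to F(L')$
are injective for finite extensions $L'/L$. By Theorem~\ref{thm:klt}, we have
$F(X_{\reg})=F(Y)$ for any klt space $X$ and any projective resolution
$\pi:Y\to X$.

\subsection{Values at singular points}

Let $a\in F(X_{\reg})$, let $L$ be a function field and $x\in X(L)$. The fibre
of $Y_{\overline L}\to X_{\overline L}$ over $x$ is rationally chain connected
\cite[Cor.~1.5]{HM07}, and the same holds over extensions of $L$. By
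Lemma~\ref{lem:chains}, the section $a\in F(Y)$ takes the same value at any two
lifts of $x$ that are defined over a common function field.

Choose a lift $y\in Y(L')$ over a finite extension, and set
\[
a(x):=\frac1{[L':L]}\Tr_{L'/L}a(y)\in F(L).
\]
Over a Galois closure, the trace becomes the sum of the values at the conjugates
of $y$, and all of these are equal. Hence $a(x)$ maps to the value of $a$ at
every lift of $x$. This property characterises $a(x)$ and shows that it is
compatible with field extensions. If $x\in X_{\reg}(L)$, then $a(x)$ is the
usual value.

\subsection{Existence}

Let $f:Z\to X$ be a morphism of klt spaces and $\eta$ the generic point of $Z$.
Define
\[
f^*a:=a(f(\eta))\in F(\bC(Z)).
\]
This is the usual pull-back if $f(Z)\not\subseteq X_{\sing}$.

Let $\tau:\widetilde Z\to Z$ be a projective resolution. Choose a closed point
in the generic fibre of $\widetilde Z\times_XY\to\widetilde Z$ and resolve its
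closure. We obtain a smooth variety $V$, a projective, generically finite
surjection $g:V\to\widetilde Z$ and a morphism $h:V\to Y$ with
$\pi\circ h=f\circ\tau\circ g$. By construction, $g^*(f^*a)=h^*a$ in
$F(\bC(V))$.

Outside a set of codimension two in $\widetilde Z$, the map $g$ is finite and
flat, and there $f^*a=(\deg g)^{-1}g_*h^*a$ is regular. By
Fact~\ref{fact:purity}, we have $f^*a\in F(\widetilde Z)=F(Z_{\reg})$, and
$g^*(f^*a)=h^*a$ holds on all of $V$. Every point $z\in Z(L)$ lifts to $V$ after
a finite extension. Therefore
\[
(f^*a)(z)=a(f(z))\quad\text{for all function fields $L$ and all } z\in Z(L).
\]
This formula implies the composition law.

\subsection{Uniqueness}

Any pull-back as in Theorem~\ref{thm:pullback} satisfies
$(\tau\circ g)^*\circ f^*=h^*\circ\pi^*$. The maps $(\tau\circ g)^*$, $h^*$ and
$\pi^*$ are usual pull-backs, and the first is injective. This determines $f^*$.
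\qed

\section{Proof of Corollary~\ref{cor:cycles}}

We may assume that $d\ge2$. Two known results on normal, complex projective
varieties will be used. First, the identity of $Z_0(X_{\reg})$ induces an
isomorphism
\[
\CH_0^{LW}(X)\cong\CH_0(Y|mE)\quad\text{for } m\gg0,
\]
see \cite{Mor15} and \cite[Thm.~1.8]{GK20}. Second, the Albanese map from the
degree-zero part of $\CH_0^{LW}(X)$ to $\mathrm{Alb}(Y)$ is injective on torsion
\cite{Lev85}.

Fix such an $m$, and let $F$ be the Nisnevich sheafification of $h_0(Y,mE)$.
This is a reciprocity sheaf with $F(\bC)=\CH_0^{LW}(X)$. For the tautological
section $a\in F(X_{\reg})$, the evaluation map is the quotient map
\[
\mathrm{ev}_a:Z_0(X_{\reg})\to\CH_0^{LW}(X).
\]

If $X$ is Du Bois, then $a\in\tF(Y,E)$ by Theorem~\ref{thm:wild}. The map
$\mathrm{ev}_a$ thus factors via $\CH_0(Y|E)$, and this gives an inverse to the
natural surjection $\CH_0^{LW}(X)\to\CH_0(Y|E)$. This proves (1).

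If $X$ is a klt space, then $Na\in F(Y)=\tF(Y,0)$ by Theorem~\ref{thm:klt}, so
$N\cdot\mathrm{ev}_a$ factors via $\CH_0(Y)$. The kernel of the natural map
$\CH_0^{LW}(X)\to\CH_0(Y)$ is therefore killed by $N$. Its elements have degree
zero and trivial image in $\mathrm{Alb}(Y)$, so the kernel vanishes. The map is
surjective because every zero-cycle on the smooth variety $Y$ can be moved into
the dense open set $X_{\reg}$. This proves (2). \qed

\end{document}
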